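\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The smallest conjugacy classes of a finite group]
{The subgroup generated by the smallest conjugacy classes of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(G)$ be the subgroup of a finite group $G$ generated by the conjugacy classes of the two smallest sizes. It is proved that the Fitting subgroup of $M(G)$ has nilpotency class at most $3$, which is best possible; moreover, $M(G)$ has a series of absolutely bounded length whose factors are direct products of abelian and simple groups. In particular, the derived length of $M(G)$ is bounded on the class of all finite solvable groups.
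\end{abstract}
\maketitle

\section{Introduction}

A non-central element of a finite group $G$ is called \emph{small} if no non-central element has a smaller conjugacy class. We write $M(G)$ for the subgroup generated by the small elements and the center. The case in which all non-central elements are small goes back to N.~Ito \cite{Ito}, who showed in 1953 that $G$ is then nilpotent. K.~Ishikawa \cite{Ish} proved that its class is at most $3$. A.~Mann \cite{Ma06} extended this by showing that $M(G)$ has class at most $3$ for every nilpotent group $G$.

I.~M.~Isaacs \cite{Is} reached the same conclusion for groups with a self-centralizing abelian normal subgroup, and hence for supersolvable groups. Further sufficient conditions were found by Mann \cite{Ma08}, by M.~K.~Yadav \cite{Ya} and, recently, in \cite{Div}, where the smallest non-central class size is assumed to divide all the others. See also \cite[Section 4]{CC}. Some condition is necessary, as $M(G)=G$ for $G={\rm SL}_2(3)$. For an arbitrary finite group, Isaacs \cite{Is} proved that the Fitting subgroup of $M(G)$ has class at most $4$.

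This leaves two questions which, to our knowledge, have remained open. Can the bound $4$ of Isaacs be replaced by the bound $3$ of Ishikawa and Mann? Is the derived length of $M(G)$ bounded when $G$ is only assumed to be solvable? We answer both in the affirmative, as follows.

\medskip
\noindent{\bf Main Theorem.} {\it Let $G$ be a finite group.
\begin{enumerate}
\item If $F$ is the Fitting subgroup of $M(G)$, then $\gamma_3(F)\le \Z(G)$. In particular, the nilpotency class of $F$ is at most $3$.
\item There is an absolute constant $c$ such that $M(G)$ has a characteristic series of length at most $c$, each factor of which is a direct product of an abelian group and non-abelian simple groups. In particular, every solvable normal subgroup of $M(G)$ has derived length at most $c$.
\end{enumerate}}
\medskip

The bound in (1) is attained. We do not determine the least value of $c$, but we show in Section 4 that it is at least $8$, even for solvable groups. The classification of finite simple groups is used only in (2), and only when $M(G)$ is not solvable.

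All groups and modules are finite, apart from one extension of scalars. We put $M=M(G)$. The center, the commutator subgroup and the third term of the lower central series of a group $H$ are written $\Z(H)$, $H'$ and $\gamma_3(H)$, and $[x,y]=x^{-1}y^{-1}xy$. The orbit of $y$ under $H$ is $y^H$. Modules are right modules and are written additively, so that $[v,x]=vx-v$. We write $[V,x]=V(x-1)$, $\C_V(x)$ for the fixed space of $x$, and $V^*$ for the dual of $V$.

\section{Reductions}

A non-central power of a small element is small. Hence $M$ is generated by $\Z(G)$ and small elements of prime power order. The next two lemmas are a form of the counting argument of Isaacs \cite{Is} and Yadav \cite{Ya}.

\begin{lemma}\label{count}
If $x$ is small, $K\trianglelefteq G$ and $y\notin\Z(G)$, then $|y^{\C_G(x)K}|\ge|x^K|$.
\end{lemma}
\begin{proof}
We have $|x^G|\le|y^G|\le[G:\C_G(x)K]\,|y^{\C_G(x)K}|$, and the index equals $|x^G|/|x^K|$.
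\end{proof}

\begin{lemma}\label{quad}
Let $x$ be small and $K\trianglelefteq G$. If $[K,x]\le\Z(K)$, or if $K'\le[\Z(K),x]$, then $[K,x]\le\Z(G)$.
\end{lemma}
\begin{proof}
The set $\{[g,x]\mid g\in K\}$ has $|x^K|$ elements, contains $1$ and is $\C_G(x)$-invariant. It is also $K$-invariant; in the second case this follows from $[g,x][z,x]=[gz,x]$ for $z\in\Z(K)$. Now apply Lemma \ref{count}.
\end{proof}

Together with the three subgroups lemma, this gives

\begin{cor}[\cite{Is}]\label{abel}
If $A\trianglelefteq G$ is abelian, then $[A,M]\le\Z(G)$ and $[A,M']=1$.
\end{cor}

\begin{lemma}\label{socle}
Let $N\trianglelefteq H$, and suppose that $Z=\Z(N)$ contains every abelian normal subgroup of $H$ lying in $N$. Let $S/Z$ be the product of the minimal normal subgroups $K/Z$ of $H/Z$ lying in $N/Z$. Then $\Z(K)=Z$ for each such $K$, and commutation embeds $\C_N(S/Z)/Z$ in $\Hom(S/Z,Z)$.
\end{lemma}
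\begin{proof}
The first assertion is immediate. It shows that $\C_N(S)$ contains no such $K$. So $\C_N(S)=Z$, which gives the second.
\end{proof}

\begin{lemma}\label{forms}
Let $X$ be a semisimple $\F_pH$-module, $A$ an abelian group with trivial $H$-action, and $\varphi:X\times X\to A$ an $H$-invariant biadditive map.
\begin{enumerate}
\item If $X$ is irreducible, then the values of $\varphi$ generate a group of order at most $|\End_H(X)|$.
\item Let $Y$ be irreducible and $E=\End_H(Y)$. The number of non-zero values $\varphi(v,w)$, with $v$ in some submodule isomorphic to $Y$ and $w$ in some irreducible submodule, is at most
\[
(|\Hom_H(Y,X)|-1)(|\Hom_H(Y^*,X)|-1)/(|E|-1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the dual of the group generated embeds in $\Hom_H(X,X^*)$. In (2), the submodule containing $w$ must be isomorphic to $Y^*$. The coinvariants of $Y\otimes Y^*$ form a one-dimensional $E$-space, spanned by the image of some $y_0\otimes y_0'$. So each value has the form $\varphi(y_0\alpha,y_0'\alpha')$ with non-zero homomorphisms $\alpha:Y\to X$ and $\alpha':Y^*\to X$. It does not change when $(\alpha,\alpha')$ is replaced by $(\mu\alpha,\mu^{-1}\alpha')$ with $\mu\in E^\times$.
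\end{proof}

For the first part of Main Theorem we work with one prime at a time.

\medskip
\noindent{\bf Hypothesis (A).} Let $p$ be a prime, and put
\[
P=O_p(M),\quad Q=P\cap M',\quad Z_0=\Z(Q),\quad V=Q/Z_0,\quad C=\C_M(Z_0).
\]

\noindent By Corollary \ref{abel}, Lemma \ref{socle} applies to $Q\trianglelefteq G$. Since $Q$ is a $p$-group, it embeds $V$ in $\Hom(S/Z_0,Z_0)$. Thus $V$ is an $\F_pG$-module, which is \emph{semisimple as a $C$-module} by Clifford's theorem. We write $Z_0$ additively. Commutation gives a non-degenerate alternating map $\beta:V\times V\to Z_0$, and Lemma \ref{socle} shows that
\begin{equation}\label{aniso}
\beta(W,W)\ne0\quad\text{for every minimal $G$-submodule $W$ of $V$.}
\end{equation}
Here and below, $\beta(X,Y)$ is the subgroup generated by the values on $X\times Y$. As $[P,M]\le Q$, the actions of $P$ and $M$ on $V$ commute.

For $m\in M$ define $\delta_m:Z_0\to Z_0\cap\Z(G)$ by $\delta_m(z)=[z,m]$, and let $Z_m$ be its image. Then $\delta_{mm'}=\delta_m+\delta_{m'}$, so $M/C$ is an abelian $p$-group. Also $Z_{m^g}=Z_m$ for $g\in G$. We have
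\begin{equation}\label{inv}
\beta(vm,wm)=\beta(v,w)+\delta_m\beta(v,w),
\end{equation}
and in particular the following case of the Hall--Witt identity:
\begin{equation}\label{HW}
\beta([v,m],w)=\delta_m\beta(v,w)\quad\text{if } wm=w.
\end{equation}
Finally, let $R$ be the $G$-submodule $\{v\in V\mid\beta(V,v)\le\Z(G)\}$.

\begin{lemma}\label{basic}
Under Hypothesis (A) the following hold:
\begin{enumerate}
\item $\beta([V,P],W)\le\Z(G)$ for every minimal $G$-submodule $W$.
\item $[V,P,P]=0$ and $[V,P]\cap R=0$.
\item If $[V,P]=0$, then $\gamma_3(P)\le\Z(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $P$ centralizes $W$, (1) follows from \eqref{HW}. Using \eqref{HW} again, we get $\beta([V,P,P],W)=0$, and also $\beta([V,P],W)=0$ if $W\le R$. By \eqref{aniso}, neither $[V,P,P]$ nor $[V,P]\cap R$ contains a minimal submodule. This proves (2).

In (3), $Q/Z_0$ is central in $P/Z_0$ and $M$ centralizes $P/Q$. So $K=P'Z_0$ satisfies $[K,M]\le Z_0\le\Z(K)$, and Lemma \ref{quad} gives $[K,M]\le\Z(G)$.
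\end{proof}

We turn to the second part. The direct products of an abelian group and non-abelian simple groups form a class closed under normal subgroups, quotients and subdirect products. So every group $H$ has a smallest normal subgroup with quotient in this class. Iterating gives a characteristic series of $H$, whose length we denote by $\lambda(H)$. For solvable $H$ this is the derived length. If $N\trianglelefteq H$, then
\[
\max\{\lambda(N),\lambda(H/N)\}\le\lambda(H)\le\lambda(N)+\lambda(H/N),
\]
and the value of $\lambda$ on a subdirect product is the maximum of its values on the factors. In the situation of Lemma \ref{socle} it follows that
\begin{equation}\label{lam}
\lambda(N)\le2+\max_K\lambda(N/\C_N(K/Z)).
\end{equation}

\begin{lemma}\label{support}
If a permutation group $H$ is generated by elements which move at most $s$ points, then $\lambda(H)$ is bounded in terms of $s$.
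\end{lemma}
\begin{proof}
We may assume that $H\ne1$ is transitive. Take a system of maximal proper blocks. Some generator moves a block, so the blocks have at most $s$ points. The kernel of the action on blocks is therefore a subdirect product of subgroups of $S_s$. The quotient is primitive and has a non-trivial element moving at most $s$ points. By a theorem of Jordan (see \cite[Section 3.3]{DM}), it contains the alternating group or its degree is bounded in terms of $s$.
\end{proof}

We need two consequences of the classification. If $T$ is a non-abelian simple group, then ${\rm Out}(T)$ is solvable of derived length at most $3$ (see \cite{GLS}), and $T$ is generated by two elements \cite{AG}, whence $|{\rm Aut}(T)|\le|T|^2$. By the first of these, if $K/Z\cong T^r$ in Lemma \ref{socle} and $N$ induces the permutation group $\Pi$ on the $r$ factors, then
\begin{equation}\label{simple}
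\lambda(N/\C_N(K/Z))\le4+\lambda(\Pi).
\end{equation}
In this case $K'$ is a central product of $r$ quasisimple groups, which $H$ permutes transitively.

\section{Key results}

Up to Theorem \ref{two} we assume Hypothesis (A). Our aim is to prove that $[V,P]=0$. We begin with two estimates.

\begin{lemma}\label{est}
Let $x$ be small.
\begin{enumerate}
\item If $a\in Z_0\setminus\Z(G)$, then $|a^{\C_G(x)}|\ge|[V,x]|\,|Z_x|$. The right side may be doubled if the actions of $x$ and $C$ on $V$ do not commute.
\item If $I$ is a subspace of $V$ and $y\in[V,x]$, then
\[
|\beta(V,y)+Z_x|\le|\beta(I,y)|\,|Z_x|\,|[V,x]|/|[I,x]|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $C$ centralizes $a$, Lemma \ref{count} gives $|a^{\C_G(x)}|\ge|x^C|$. Now $Q\le C$ and $|x^Q|\ge|[V,x]||Z_x|$. The set $x^C$ is a union of $Q$-classes of equal size, and the members of one $Q$-class act alike on $V$.

(2) By \eqref{HW}, $\beta(\C_V(x),y)\le Z_x$, and the index of $\C_V(x)+I$ in $V$ is $|[V,x]|/|[I,x]|$.
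\end{proof}

\begin{thm}\label{odd}
If $p$ is odd, then $[V,P]=0$.
\end{thm}
\begin{proof}
Let $x$ be a small $p$-element. By \eqref{HW}, the coset $\beta(v,[v,x])+Z_x$ depends only on $[v,x]$. So a non-zero element $\beta(v,[v,x])$ has at most $(|[V,x]|-1)|Z_x|$ conjugates under $\C_G(x)$. By Lemma \ref{est}(1), $\beta(v,vx)\in\Z(G)$ for all $v$. Linearizing and using \eqref{inv}, we get
\[
0\equiv\beta(v,wx)+\beta(w,vx)\equiv\beta(v,wx-wx^{-1})\pmod{\Z(G)}.
\]
Thus $x^2$, and hence $x$, acts trivially on $V/R$. Since all $p'$-elements of $M$ lie in $C$, the groups $M$ and $C$ have the same image on $V/R$. So $V/R$ is a semisimple $M$-module, and $[V,P]\le R$. Now apply Lemma \ref{basic}(2).
\end{proof}

From now on let $p=2$. Let $\A$ be the image of $\F_2C$ in $\End(V)$. It is a semisimple algebra normalized by $G$. Inversion in $C$ induces an anti-automorphism $*$ of $\A$ with $\beta(va,w)=\beta(v,wa^*)$. Let $\e=\e^*$ be a central idempotent of $\A$. Then $V\e$ and $V(1-\e)$ are orthogonal. We say that $u\in M$ is \emph{inner on} $\e$ if it commutes with every element of $\Z(\A)\e$.

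\begin{lemma}\label{dec}
Let $u\in M$ be a $2$-element which is inner on $\e$. Then $u$ acts on $V\e$ as $u_0(1+\tau)$, for a unique unipotent $u_0\in\A\e$ and a unique nilpotent $\tau\in\End_C(V\e)$. Put $I=V\e\tau$. Then the following hold:
\begin{enumerate}
\item $|[V\e,u]|\ge|I|$ and $\beta(\ker\tau,I)\le Z_u$.
\item If $W$ is a minimal $G$-submodule of $\sum_{g\in G}Ig$, then $\beta(W,W)\le\delta_u\beta(V,W)$. In particular, $W\not\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Skolem--Noether theorem, $u=u_0u_1$ on $V\e$, where $u_0\in\A\e$ and $u_1$ commutes with $\A\e$. We replace $u_0$ and $u_1$ by their $2$-parts and put $\tau=u_1-1$. Central units of $\A\e$ have odd order, so $u_0$ is the only unipotent element which induces the same automorphism of $\A\e$ as $u$. As $(u_0^*)^{-1}$ is such an element, $u_0$ preserves $\beta$. Hence \eqref{inv} and \eqref{HW} hold on $V\e$ for $u_1$, with $\delta_u$ on the right side. This gives the second assertion of (1).

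A homogeneous component of $V\e$ has the form $Y\otimes_EU$, with $u_0$ acting on $Y$ and $u_1$ on $U$. A $u_0$-invariant complete $E$-flag of $Y$ gives a filtration on whose factors $u$ acts as $u_1$ does on $U$. So the rank of $u-1$ is at least that of $\tau$, and (1) follows.

For (2), note that $C\langle u\rangle$ is subnormal in $G$, so it acts semisimply on $W\e$. There $\tau$ is a nilpotent central element of its enveloping algebra, so $W\e\tau=0$. By \eqref{HW}, $\beta(I,W)\le\delta_u\beta(V,W)$. The right side is central in $G$, so it also contains $\beta(Ig,W)$ for all $g\in G$. The last assertion follows from \eqref{aniso}.
\end{proof}

\begin{lemma}\label{inner}
A small $2$-element $x$ which is inner on $\e$ acts on $V\e$ as an element of $\A$.
\end{lemma}
\begin{proof}
We may assume that $\e$ is minimal, so that $\A\e$ is either simple or the sum of two simple algebras interchanged by $*$. We use the notation of Lemma \ref{dec} for $u=x$, and suppose that $I\ne0$. By part (1) of that lemma, there is a well defined $C$-invariant map
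\[
\varphi:I\times I\to Z_0/Z_x,\qquad\varphi(v\tau,i)=\beta(v,i)+Z_x.
\]
We define a set $\mathcal S(\e)$ of fewer than $|I|$ non-zero values of $\varphi$ which generates $\varphi(I,I)$.

{\bf Case 1.} \emph{$\A\e=E$ is a field.}

Suppose that $*$ is trivial on $E$. Then $C$ acts trivially on $V\e$, so $\C_V(C)$ contains a minimal $G$-submodule $K/Z_0$. As $M/C$ is a $2$-group, $[K,M]\le Z_0$. By Lemma \ref{quad}, $[K,M]\le\Z(G)$. So $M'$ centralizes $K\le M'$, contrary to \eqref{aniso}. Thus $*$ is non-trivial.

Let $\mathcal S(\e)$ consist of the non-zero values $\varphi(\alpha i,i)$ with $\alpha\in E$ and $i\in I$. Each $E$-line of $I$ contributes at most $|E|-1$ of them, so $|\mathcal S(\e)|<|I|$. Substituting $i+\mu j$ for $i$, we find that the group they generate contains $\varphi(\alpha i,j)+\varphi(\alpha(\mu/\mu^*)j,i)$ for all $\alpha\in E$ and $\mu\in E^\times$. Since $\mu/\mu^*$ takes more than one value, this group is $\varphi(I,I)$.

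{\bf Case 2.} \emph{$\A\e$ is not a field.}

Let $\mathcal S(\e)$ consist of the non-zero values $\varphi(i,j)$, where each of $i,j$ lies in an irreducible $C$-submodule. Let $Y$ be an irreducible $\A\e$-module, of dimension $f$ over $E=\End_C(Y)$. Put $q=|\Hom_C(Y,I)|$ and $q'=|\Hom_C(Y^*,I)|$. We apply Lemma \ref{forms}(2). If $\A\e$ is simple, then $f\ge2$ and $|\mathcal S(\e)|<q^2\le q^f=|I|$. Otherwise $Y\not\cong Y^*$, so $f\ge2$ or $|E|\ge4$, and
\[
|\mathcal S(\e)|<2qq'/(|E|-1)\le(qq')^f=|I|.
\]

In both cases let $t$ be the number of $\C_G(x)$-conjugates of $\e$. By the uniqueness of $\tau$, we have $\mathcal S(\e)^g=\mathcal S(\e^g)$ for $g\in\C_G(x)$. So if $a+Z_x\in\mathcal S(\e)$, then
\[
|a^{\C_G(x)}|\le t(|I|-1)|Z_x|<|I|^t|Z_x|\le|[V,x]||Z_x|.
\]
By Lemma \ref{est}(1), $a\in\Z(G)$. Hence $I\le R$, which contradicts Lemma \ref{dec}(2).
\end{proof}

\begin{thm}\label{two}
If $p=2$, then $[V,P]=0$.
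\end{thm}
\begin{proof}
Suppose not, and let $W$ be a minimal $G$-submodule of $[V,P]$. Put $k=\End_G(W)$. By Lemmas \ref{basic}(1) and \ref{forms}(1), $|\beta(W,W)|\le|k|$.

Let $\Sigma$ be the set of isomorphism types of irreducible $C$-submodules of $W\otimes\overline{\F}_2$, and let $\mathfrak G$ be the Galois group of $\overline{\F}_2$. Then $G\times\mathfrak G$ is transitive on $\Sigma$, so $\Sigma$ is closed under duality by \eqref{aniso}. The group $M$ acts on $\Sigma$ through the abelian group $M/C$. A non-empty subset of $\Sigma$ which is closed under $\mathfrak G$ and duality determines a central idempotent $\e=\e^*$ of $\A$. An element of $M$ is inner on $\e$ if and only if it fixes that subset pointwise. Since $0\ne W\e\le[V\e,P]$, the group $P$ acts non-trivially on $V\e$. On the other hand,
\begin{equation}\label{triv}
\text{if $t\in P$ acts on $V\e$ as an element of $\A$, then $[V\e,t]=0$,}
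\end{equation}
because $t$ then acts as a central unit of $2$-power order. By Lemma \ref{inner}, some small $2$-element $x$ therefore acts non-trivially on $\Sigma$.

Let $\Sigma_x$ be the set of points moved by $x$. It is invariant under $M$, $\C_G(x)$, $\mathfrak G$ and duality. From now on $\e$ denotes its idempotent.

\medskip
\noindent{\bf Step 1.} {\it The actions of $M$ and $\C_G(x)$ on $\Sigma_x$ commute.}

The group $L=C\langle x\rangle$ acts semisimply on $W$ and is normalized by $\C_G(x)$. Let $Y$ be an irreducible $L$-submodule of $W$ with $[Y,x]\ne0$, and let $0\ne y\in[Y,x]$. By \eqref{inv}, $\beta$ is $L$-invariant modulo $Z_x$, so $\beta(V,Y)\le\beta(V,y)+Z_x$. Lemma \ref{est}(2), with $I=W$, gives
\[
|\beta(V,Y)|\le|k|\,|Z_x|\,|[V,x]|/|[W,x]|.
\]
By Lemma \ref{basic}(2), $\beta(V,Y)$ contains an element outside $\Z(G)$. As $x$ does not commute with $C$ on $V$, Lemma \ref{est}(1) yields
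\[
2\,|[W,x]|\le|k|\,|Y^{\C_G(x)}|.
\]

Put $q=|\Hom_L(Y,W)|$, so that $q\ge|k|$. Suppose that the $\C_G(x)$-conjugates of $Y$ lie in exactly $r$ homogeneous $L$-components of $W$, and that $x$ acts non-trivially on $j$ further ones. All components are $k$-spaces. So $|[W,x]|\ge q^r|k|^j$ and $|Y^{\C_G(x)}|<rq$, whence $2q^r|k|^j<rq|k|$. This forces $j=0$ and $r=1$.

Hence $\Sigma_x$ consists of constituents of $Y\otimes\overline{\F}_2$, and the abelian group $\langle x\rangle\times\mathfrak G$ is transitive on $\Sigma_x$. Both $M$ and $\C_G(x)$ centralize its action. A transitive abelian permutation group is its own centralizer, and Step 1 follows.

\medskip
\noindent{\bf Step 2.} {\it The actions of $P$ and $\C_G(x)$ on $V\e$ commute.}

Let $M_0$ consist of the elements of $M$ which act on $V\e$ as elements of $\A$. It is a subgroup containing $C$ and normalized by $\C_G(x)$. In view of \eqref{triv}, it suffices to show that $\C_G(x)$ centralizes $M/M_0$. So let $h\in\C_G(x)$ and let $x'$ be a small $2$-element. If $x'$ fixes $\Sigma_x$ pointwise, then $x'\in M_0$ by Lemma \ref{inner}.

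Otherwise, let $u$ be the $2$-part of $[x',h]$; its odd part lies in $C$. By Step 1, $u$ is inner on $\e$. Since $\delta_u=\delta_{x'^h}-\delta_{x'}$, we have $Z_u\le Z_{x'}$. Suppose that $u\notin M_0$. Then Lemma \ref{dec}(2) provides a minimal $G$-submodule $W'$ of $\sum_gV\e g$ with $\beta(W',W')\le Z_{x'}$. By the second case of Lemma \ref{quad}, $x'$ centralizes $W'$. But $W'$ has the same irreducible $C$-constituents as $W$, and $x'$ acts non-trivially on $\Sigma$. This contradiction shows that $[x',h]\in M_0$, and proves Step 2.

\medskip
We can now finish the proof. Choose $t\in P$ with $I=[V\e,t]\ne0$. Then $I$ is invariant under $M$ and, by Step 2, under $\C_G(x)$. As $x$ fixes no point of $\Sigma_x$, there is a non-zero $y\in[I,x]$. By Lemma \ref{basic}(2), $t$ centralizes $I$, and $a=\beta(v,y)\notin\Z(G)$ for some $v\in V\e$.

For $h\in\C_G(x)$ we have $a^h\in\beta(V,yh)$ and $0\ne yh\in[I,x]$. By \eqref{HW} and Step 2,
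\[
\delta_t(a^h)=\beta([v,t]h,yh)=\delta_t(a)^h=\delta_t(a).
\]
For each $y'\in[I,x]$, the map $\delta_t$ takes $\beta(V,y')$ onto $\beta(I,y')$. By Lemma \ref{est}(2), its fibres there have at most $|Z_x||[V,x]|/|[I,x]|$ elements. There are only $|[I,x]|-1$ choices for $yh$, so $|a^{\C_G(x)}|<|Z_x||[V,x]|$. This contradicts Lemma \ref{est}(1).
\end{proof}

The second part of Main Theorem rests on the following result about linear groups.

\begin{thm}\label{linear}
Let $\Gamma$ be an irreducible group of linear transformations of a space $X$ over a finite field $k$. Let $L$ be generated by a normal subset $\mathcal X$ of $\Gamma$ such that
\[
|[X,x]|\le|k|^{16}\,|v^{\C_\Gamma(x)}|\quad\text{for all } x\in\mathcal X \text{ and } 0\ne v\in[X,x].
\]
Then $\lambda(L)$ is bounded by an absolute constant.
\end{thm}
\begin{proof}
Write $X$ as a direct sum of subspaces permuted transitively by $\Gamma$, such that the stabilizer of a summand $Y$ induces an irreducible primitive group $H$ on $Y$. Let $m$ be the least length of an $H$-orbit on $Y\setminus\{0\}$.

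Let $1\ne x\in\mathcal X$. Suppose that there are $t$ summands which $x$ does not fix pointwise, and that it moves $s$ of them. An orbit of length $m$ spans $Y$. So one of these $t$ summands contains a $\Gamma$-conjugate $w$ of a vector of that orbit, with $[w,x]\ne0$. As $|w^{\C_\Gamma(x)}|\le tm$, the hypothesis gives $|[X,x]|\le|k|^{16}tm$. A cycle of $l$ summands contributes a factor of at least $|Y|^{l-1}$ to $|[X,x]|$, and each of the other $t-s$ summands contributes at least $2$. Therefore
\begin{equation}\label{blocks}
|Y|^{s/2}\le s\,|k|^{16}m\ \text{ if } s>0,\qquad
|[Y,x]|\le|k|^{16}m\ \text{ if } s=0.
\end{equation}
Since $|k|$ and $m$ are at most $|Y|$, the number $s$ is bounded. Let $B$ be the kernel of $L$ on the set of summands. Then $\lambda(L/B)$ is bounded by Lemma \ref{support}, and $\lambda(B)=\lambda(B_1)$, where $B_1\trianglelefteq H$ is the group induced by $B$ on $Y$. We record another consequence of \eqref{blocks}.

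\smallskip
\noindent$(\dagger)$ {\it If $|k|^{16}m\le|Y|^{1/10}$, then $L=B$, and $B_1$ is generated by elements $x$ with $\dim[Y,x]\le\frac1{10}\dim Y$.}
\smallskip

As $H$ is primitive, its normal subgroups act homogeneously on $Y$. Its abelian normal subgroups are thus cyclic and fixed-point-free, and $H'$ centralizes them. So Lemma \ref{socle} applies to $N=B_1'$. By \eqref{lam}, it remains to bound $\lambda(N/\C_N(K/Z))$ for each $K$ as in that lemma.

{\bf Case 1.} \emph{$K/Z$ is abelian.}

As $\Z(K)=Z$ is cyclic, $|K/Z|=e^2$ for some $e$, and $K$ spans a full matrix algebra of degree $e$ over the field $k'=k[Z]$. Thus $|k'|\le|Y|^{1/e}$. A vector in an irreducible $kK$-submodule has at most $|Y|^{1/e}$ images under $\C_H(K)$. Moreover,
\[
[H:\C_H(K)]\le|{\rm Aut}(Z)|\,|{\rm Aut}(K/Z)|\,|\Hom(K/Z,Z)|\le|k'|\,e^{4\log_2e+2}.
\]
Hence $|k|^{16}m\le e^{4\log_2e+2}|Y|^{18/e}$. Since $|Y|\ge2^e$, statement $(\dagger)$ applies if $e$ exceeds an absolute constant.

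In that event some generator $x$ of $B_1$ as in $(\dagger)$ fails to centralize $K$, because $K\le B_1$ is non-abelian. Then $Z$ contains a non-trivial element of the form $[x,g]$ or $[[x,g],g']$ with $g,g'\in K$. This element is fixed-point-free and is a product of at most four conjugates of $x^{\pm1}$. So $\dim Y\le4\dim[Y,x]$, a contradiction. Thus $e$ is bounded, and so is $|N/\C_N(K/Z)|$.

{\bf Case 2.} \emph{$K'$ is a central product of quasisimple groups $L_1,\dots,L_r$.}

By \eqref{simple}, we may assume that $r\ge10$, and it suffices to show that $B_1$ normalizes each $L_i$. The $k$-span of $K'$ is a simple algebra; let $k'$ be its center. The $k'$-spans $\A_i$ of the $L_i$ commute and generate it. So they are full matrix algebras over $k'$ of a common degree $d\ge2$, and
\[
Y=Y_1\otimes\cdots\otimes Y_r\otimes U
\]
over $k'$, with $\A_i$ acting on $Y_i=(k')^d$. The non-zero pure tensors are the vectors $v$ with $\dim_{k'}v\A_i=d$ for all $i$, so $H$ permutes them. Hence $|k|^{16}m\le|U|^{rd+17}$, while $|Y|=|U|^{d^r}$. As $d^r\ge10(rd+17)$, statement $(\dagger)$ applies.

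Suppose that a generator $x$ as in $(\dagger)$ does not normalize $L_i$. Taking sums of $2\times2$ matrix units, we find $a,b\in\A_i$ such that $ab-ba$ has rank at least $\frac23\dim Y$. Now $a^x$ commutes with $b$, so
\[
ab-ba=(a-a^x)b-b(a-a^x).
\]
The right side has rank at most $4\dim[Y,x]\le\frac25\dim Y$. This contradiction completes the proof.
\end{proof}

\section{Examples}

For every odd prime $p$ there are $p$-groups of class $3$ with exactly two class sizes. They come from a construction of Dark and Scoppola \cite{DS}; see Naik, Kitture and Yadav \cite[Section 4]{NKY}. For such a group $M(G)=G$, so the first part of Main Theorem is best possible. We now construct a solvable group for which $M(G)$ is far from nilpotent.

Let $Y=\F_7^2$, and let $B\le{\rm SL}_2(7)$ be a binary octahedral group. It has order $48$ and acts regularly on $Y\setminus\{0\}$, and $B/\{\pm1\}\cong S_4$. On $W=Y\otimes Y\otimes Y$ consider
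\[
\Gamma_0=B\otimes B\otimes B,\qquad\Gamma=\Gamma_0\rtimes S_3,
\]
where $S_3$ permutes the factors. Then $|\Gamma|=165888$, and $\Gamma$ is absolutely irreducible and preserves the product symplectic form. Let $K$ be the corresponding extraspecial group of order $7^9$ and exponent $7$, and put $G=K\rtimes\Gamma$.

A transposition $x\in S_3$ has $3\cdot24$ conjugates in $\Gamma$, and $\dim[W,x]=2$. So $|x^G|=72\cdot7^2=3528$. We check that $x$ is small.

A non-trivial element of $\Gamma_0$ has fixed space of dimension at most $4$, since the non-central elements of $B$ have distinct eigenvalues. So if $1\ne g\in\Gamma$ and $\dim\C_W(g)\ge5$, then $\langle g\rangle\cap\Gamma_0=1$. Such an element is conjugate to $x$, to $-x$ or to a $3$-cycle. Their fixed spaces have dimensions $6$, $2$ and $4$, so $g$ is conjugate to $x$. An element of $Kg$ has at least $|g^\Gamma||[W,g]|$ conjugates. For $g\ne1$ not conjugate to $x$, this is at least $2\cdot7^4>3528$.

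An element of $K\setminus\Z(K)$ with image $v\in W$ has $7|v^\Gamma|$ conjugates. Let $S$ be the stabilizer of $v$ in $\Gamma_0$. An element $b_1\otimes b_2\otimes b_3$ of $S$ is determined by the images of any two of the $b_i$ in $S_4$. We claim that $|S|\le32$.

If $|S|>24$, then $S$ contains an element $1\otimes b_2\otimes b_3$ with $b_2,b_3$ non-central. In terms of their eigenvectors over $\F_{49}$ we have
\[
v=u_1\otimes e_1\otimes f_1+u_2\otimes e_2\otimes f_2.
\]
If $u_1,u_2$ are independent, then $S$ permutes the two summands, since they give the only lines of pure tensors in the span of the $e_i\otimes f_i$. So a subgroup of index at most $2$ in $S$ embeds in a product of two cyclic subgroups of $S_4$, and $|S|\le32$. Otherwise $v=u\otimes w$ with $u\in Y$ and $w\in Y\otimes Y$. If $w$ has rank $2$, comparing determinants gives $b_1=\pm1$ for all elements of $S$, so $|S|\le24$. If $w$ has rank $1$, then $|S|\le9$, as the stabilizer in $B/\{\pm1\}$ of a line of $Y$ has order $3$. This proves the claim. Hence $7|v^\Gamma|\ge7|\Gamma|/192=6048$, and $x$ is small.

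The image $\overline M$ of $M$ in $\Gamma$ thus contains $S_3$ and all $b\otimes1\otimes b^{-1}$. So $\overline M'$ contains the $3$-cycles and all $b^{-1}\otimes b\otimes1$, and $\overline M''\le\Gamma_0$ projects onto $S_4$ in each factor. Consequently the fourth derived subgroup $\overline M^{(4)}$ is a non-central normal subgroup of $\Gamma$ lying in the extraspecial group $Q_8\otimes Q_8\otimes Q_8$. It equals that group, because $\Gamma$ acts irreducibly on the central quotient. So $\overline M^{(5)}=\{\pm1\}$, whence $M^{(6)}=K$. We have shown

\begin{proposition}
There is a solvable group $G$ such that $M(G)$ has derived length $8$.
\end{proposition}

\section{Proof of Main Theorem}

The first assertion follows from Lemma \ref{basic}(3) and Theorems \ref{odd} and \ref{two}, applied to each prime $p$.

For the second, we must bound $\lambda(M)$. By Corollary \ref{abel}, Lemma \ref{socle} applies to $N=M'\trianglelefteq G$. Put $Z=\Z(N)$. By \eqref{lam}, it suffices to bound $\lambda(N/\C_N(W))$ for each minimal normal subgroup $W=K/Z$ of $G/Z$ lying in $N/Z$. We use the following remark twice. If $G$ acts transitively on a set of size $r$, and $x$ determines equivariantly a subset of size $t>0$, then that subset has at least $r/t$ conjugates.

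{\bf Case 1.} \emph{$W\cong T^r$ with $T$ non-abelian and simple.}

A non-central element of one of the quasisimple factors of $K'$ has at most $r|{\rm Aut}(T)|\le r|T|^2$ conjugates in $G$. Suppose that a small element $x$ moves $s>0$ of these factors. Then $|x^K|\ge|T|^{s/2}$, so $|x^G|\ge(r/s)|T|^{s/2}$. Since $|T|\ge60$, we get $s\le4$. The required bound follows from Lemma \ref{support}, applied to $M$, and from \eqref{simple}.

{\bf Case 2.} \emph{$W$ is abelian and $K'\le\Z(G)$.}

Put $k=\End_G(W)$. By Lemma \ref{forms}(1), $|K'|\le|k|$. Let $x$ be small and $0\ne v\in[W,x]$. The $\C_G(x)$-invariant set $\{[g,x]\mid g\in K\}$ maps onto $[W,x]$, with all fibres of size $|x^K|/|[W,x]|$. Take $y$ in the fibre over $v$. Then $y\notin\Z(K)$, and Lemma \ref{count} gives
\[
|x^K|\le|y^{\C_G(x)K}|\le|v^{\C_G(x)}|\,\frac{|x^K|}{|[W,x]|}\,|K'|.
\]
Thus $|[W,x]|\le|k||v^{\C_G(x)}|$. Theorem \ref{linear}, applied to $G/\C_G(W)$ acting on the $k$-space $W$, now bounds $\lambda(M/\C_M(W))$, and hence $\lambda(N/\C_N(W))$.

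{\bf Case 3.} \emph{$W$ is abelian and $K'\not\le\Z(G)$.}

Let $r$ be the number of homogeneous $N$-components of $W$. Let $Y$ be an irreducible $N$-submodule, $E=\End_N(Y)$ and $q=|\Hom_N(Y,W)|$. The number $q$ does not depend on $Y$. The commutator map $W\times W\to K'$ is $N$-invariant. Its non-zero values on pairs of vectors from irreducible $N$-submodules form a $G$-invariant generating set of $K'$. By Lemma \ref{forms}(2), this set has at most $rq^2$ elements, and one of them is not central in $G$. So $|x^G|\le rq^2$ for every small $x$.

Suppose that there are $t>0$ components which $x$ does not fix pointwise, and put $\xi=|[W,x]|$. Then $|x^G|\ge(r/t)|x^K|\ge(r/t)\xi$. Also $t\le2\log_2\xi\le3\sqrt\xi$. Therefore $\xi\le3\sqrt\xi\,q^2$, that is,
\[
\xi\le9q^4\le q^8.
\]
The commutators $g=[x,m]$, with $x$ small and $m\in M$, form a normal generating set of $N$. Each is a product of two conjugates of $x^{\pm1}$, so
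\[
q^{\dim_E[Y,g]}\le|[W,g]|\le q^{16}.
\]
Hence $|[Y,g]|\le|E|^{16}$, and Theorem \ref{linear} applies to $N/\C_N(Y)$ acting on the $E$-space $Y$. Since $N/\C_N(W)$ is a subdirect product of such groups, $\lambda(N/\C_N(W))$ is bounded.

Thus $\lambda(M)\le c$ for an absolute constant $c$. A solvable normal subgroup $S$ of $M$ has derived length $\lambda(S)\le\lambda(M)\le c$. \hfill$\Box$

\end{document}
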